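\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\FT}{\ensuremath{\mathrm{FT}}}
\newcommand{\SSt}{\ensuremath{\mathrm{S1}}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Occ}{\textsc{Occupancy}}
\newcommand{\Vac}{\textsc{Vacancy}}
\newcommand{\Rel}{\textsc{Relocation}}
\newcommand{\Rec}{\textsc{Reconfiguration}}
\newcommand{\hall}{\mathcal{H}}

\title{Occupancy, Relocation, and Reconfiguration in Convex Polyominoes under Global Control}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Global Control in Convex Polyominoes}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
In tilt models, all particles on a board obey the same movement commands, so any control over individual particles has to come from geometry.
The standard decision problems for unit particles are \PSPACE-complete on boards with holes and, by a recent result, on simple boards.
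The established hierarchy of boards continues with monotone, convex, and rectangular ones, for which no such hardness was known.
We prove that (1) the problems remain \PSPACE-complete on convex boards, including relocation and reconfiguration in both the full tilt and the single step model, and (2) they belong to \NP\ on rectangles.
Thus, unless $\NP=\PSPACE$, the complexity drops exactly at the last class of the hierarchy.
\end{abstract}

\section{Introduction}

Particles that are too small to carry a controller can still be steered by an external field, at the price that all of them receive the same command.
Tilt models describe this situation on the square grid.
A command names one of four directions, and the particles advance by one pixel (the \emph{single step model}, \SSt) or as far as they can (the \emph{full tilt model}, \FT).
The basic questions are whether some particle can reach a given pixel, whether a specific one can, and whether a whole target configuration can be formed.

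How much geometry does it take to make these questions hard?
Balanza-Martinez et al.~\cite{fulltilt} arranged boards in five classes,
\[
\text{connected}\supset\text{simple}\supset\text{monotone}\supset\text{convex}\supset\text{rectangular},
\]
and asked about the trade-off between the geometry of the board and the use of larger pieces.
For unit particles, \PSPACE-completeness was proved for connected boards in 2020~\cite{hierarchical,relocating}.
Simple boards were posed as an open problem in~\cite{hierarchical} and were settled recently by Fekete, Friemel, Reinhardt, and Scheffer~\cite{simple}.
To our knowledge, the monotone and convex cases have remained open in both models.

A convex board leaves no room for conventional gadgets.
Every row and every column is a single segment, so no wall ever separates two particles that share a coordinate.
We instead follow the approach that Fekete, Kramer, Reinhardt, Rieck, and Scheffer~\cite{drain} used for filling and draining: study a crowded board through its empty pixels, called \emph{bubbles}.
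In both models, a bubble that is alone in its row and column moves like a single particle in \FT.
On a convex board, this motion is described by order-preserving maps, and we show that these maps can be programmed.
Each bubble then runs its own automaton, and the particles that the bubbles displace record the outcome.

\subsection{Our Contributions}

We determine how far down the hierarchy \PSPACE-hardness extends for unit particles.

\begin{enumerate}[(1)]
\item On convex boards, and hence on monotone boards, the following are \PSPACE-complete:
  \begin{enumerate}[({1}.1)]
  \item \Occ, \Vac, \Rel, and \Rec\ in \FT\ (\cref{thm:ft}).
  \item \Rel\ and \Rec\ in \SSt\ (\cref{thm:s1}).
  \end{enumerate}
\item On rectangles, all four problems are in \NP\ for \SSt, with arbitrary labels and all four directions (\cref{thm:rect}).
\end{enumerate}

Of the remaining cases, \Occ\ in \SSt\ is polynomial on all boards~\cite{limited}, and rectangles are easy in \FT\ (see below).
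We do not determine the complexity of \Vac\ in \SSt\ on convex boards.

\Cref{sec:ladders,sec:logic} develop the motion of a single particle.
\Cref{sec:ft,sec:s1} apply it to nearly empty and nearly full boards, respectively, and \cref{sec:rect} treats rectangles.

\subsection{Related Work}

Becker et al.~\cite{particle} proved \Occ\ \NP-hard in \FT.
\PSPACE-completeness was first obtained with larger pieces, and holds even on rectangles if dominoes are allowed~\cite{fulltilt}.
Unit particles suffice on connected boards, in \FT~\cite{hierarchical} and, for \Rel\ and \Rec, in \SSt~\cite{relocating}.
The latter proof already transfers hardness between the models by following empty pixels, an idea that~\cite{drain} developed into a general duality.

For simple boards, Fekete et al.~\cite{automata} showed \NP-hardness by viewing particles as automata that read a common word, in the spirit of Kozen's intersection problem~\cite{kozen}.
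We share this point of view.
The closest result to ours is~\cite{simple}, which proves \PSPACE-completeness on simple boards by a reduction from finite function generation.
It also confirms the conjecture of~\cite{drain} that \Vac\ is \PSPACE-complete in \SSt.

Further down the hierarchy, \Rel\ in \SSt\ is \NP-complete on monotone boards with three directions~\cite{limited} and on squares with two directions~\cite{twodir}.
Single steps in a rectangle agree, up to translation, with the \emph{line pushes} of Akitaya et al.~\cite{trash}, who showed that it is \NP-complete to decide whether the particles can be pushed into a full box of given dimensions.
Akitaya, Löffler, and Viglietta~\cite{sweeping} characterized the permutations that line pushes achieve from \emph{compact} configurations.
In \FT, one horizontal and one vertical tilt in a rectangle produce a Ferrers diagram, which later tilts merely reflect, so only constantly many shapes are reachable; see~\cite{merging}.

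\section{Preliminaries}\label{sec:prelim}

A \emph{board} is a polyomino, given by the list $V\subset\mathbb{Z}^2$ of its $N$ \emph{pixels}.
It is \emph{convex} if its pixels in each row and in each column are contiguous.
All our boards are convex, and we call their rows and columns \emph{lines}.
A \emph{configuration} places particles, possibly labeled, on a set $C\subseteq V$, its \emph{shape}.
The pixels of $V\setminus C$ are \emph{bubbles}.

The \emph{step} $\ell_1$ moves a particle one pixel to the left if and only if there is a bubble somewhere to its left in its row.
The \emph{tilt} $\ell_\infty$ repeats $\ell_1$ until nothing changes.
The other three directions are analogous.
The moves of \SSt\ are the four steps, and those of \FT\ are the four tilts.

Given a board and a configuration, we ask whether some sequence of moves
\begin{itemize}
\item places any particle on a given pixel (\Occ),
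\item places a bubble on a given pixel (\Vac),
\item places a given particle on a given pixel (\Rel), or
\item produces a given configuration (\Rec).
\end{itemize}
All four problems are in \PSPACE\ by Savitch's theorem, as the moves can be guessed one at a time.
Our hardness results for \Rec\ hold for unlabeled particles.

We use the duality of~\cite{drain} in two forms, both immediate from the definitions.

\begin{observation}\label{obs:dual}
\begin{enumerate}[(a)]
\item In \FT, the bubbles of any configuration move like unlabeled particles under the opposite tilt.
\item Suppose that no two bubbles share a line. Then a step and a tilt in the same direction have the same effect. Each bubble jumps to the end of its line in the opposite direction, each particle that it passes is shifted by one pixel against the jump, and no other particle moves.
\end{enumerate}
\end{observation}

As in~\cite{drain}, the \emph{$k$-scaled} board replaces each pixel by a $k\times k$ \emph{super-pixel}.
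Scaling preserves convexity.

\section{Convex Boards from Ladders}\label{sec:ladders}

We first describe a family of convex boards in terms of maps between \emph{chains}, i.e., finite nonempty linear orders.

\begin{definition}
A \emph{link} from a chain $Y$ to a chain $Z$ consists of order-preserving maps $f\colon Y\to Z$ and $g\colon Z\to Y$ and a \emph{sign}, such that for all $s\in Y$ and $t\in Z$,
\[
g(t)\le s\iff t\le f(s)\quad\text{(positive)},\qquad\text{or}\qquad g(t)\ge s\iff t\ge f(s)\quad\text{(negative)}.
\]
We call $s$ and $t$ \emph{incident} if the two equivalent conditions hold.
\end{definition}

In other words, a link is a Galois connection.
We only need the following kinds, in which elements that are not mentioned are kept.
\begin{itemize}
\item An \emph{identity link} has $Y=Z$ and $f=g=\mathrm{id}$. It can be given either sign.
\item A \emph{split} replaces elements of $Y$ by intervals of $Z$, and $g$ maps each interval to the element that it replaces. The map $f$ selects the maximum of the interval in a positive split, and the minimum in a negative split.
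\item A \emph{merge} replaces intervals of $Y$ by elements of $Z$, and $f$ maps each interval to its replacement. The map $g$ selects the minimum of the interval in a positive merge, and the maximum in a negative merge.
\end{itemize}
The \emph{sum} $Y\oplus Y'$ places the chain $Y'$ above $Y$.
Links of equal sign can be summed, and the result is a link of that sign.

A \emph{ladder} is a sequence of chains $Z_0,\dots,Z_M$, its \emph{levels}, where link number $i$ leads from $Z_{i-1}$ to $Z_i$.
The elements of the levels are \emph{states}.
A \emph{walk} is a sequence of level indices that change by $\pm1$.
It transports a state by applying $f$ when it goes \emph{forward} and $g$ when it goes \emph{backward}.
An \emph{$n$-ring} is the cyclic analogue, with levels indexed modulo $2n$, in which links $0$ and $n$ are negative and all others are positive.
Rings, and ladders whose signs agree, are summed level by level.

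\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{r|c|c|c|c|}
\cline{2-5}
Z_3\ \uparrow   &               &               & \text{link }3 & \text{link }4\\ \cline{2-5}
Z_5\ \downarrow &               & \text{link }6 & \hall_2       & \text{link }5\\ \cline{2-5}
Z_1\ \uparrow   & \text{link }1 & \hall_1       & \text{link }2 & \\ \cline{2-5}
Z_7\ \downarrow & \text{link }0 & \text{link }7 &               & \\ \cline{2-5}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{Z_0\rightarrow} & \multicolumn{1}{c}{\leftarrow Z_6} & \multicolumn{1}{c}{Z_2\rightarrow} & \multicolumn{1}{c}{\leftarrow Z_4}
\end{array}$
\caption{The board of a $4$-ring. Arrows show the order within each level. The halls are full rectangles, each link contributes a staircase, and blank blocks are not part of the board.}\label{fig:board}
\end{figure}

\begin{lemma}\label{lem:board}
For every $n$-ring with $n\ge3$, there is a convex board whose columns are the states of the even levels and whose rows are the states of the odd levels, such that each line $z$ runs from its crossing with $g(z)$ to its crossing with $f(z)$.
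This \emph{forward direction} is right or up for levels $0,\dots,n-1$, and left or down for the other levels.
\end{lemma}
\begin{proof}
Arrange the columns in $n$ blocks from left to right, and the rows in $n$ blocks from bottom to top; see \cref{fig:board}.
For $0\le j<n$, level $j$ forms block $j+1$ of its kind, in increasing order.
Level $2n-1-j$ forms block $j+1$ of the other kind, in decreasing order.
The crossing of two lines belongs to the board if they are incident states of consecutive levels, or if their levels are $j$ and $2n-1-j$ with $1\le j\le n-2$.
Pixels of the second type form a rectangle, the \emph{hall}~$\hall_j$.

Follow a line $z$ of level $j$, with $1\le j\le n-2$, to the right or upward.
It contains the crossings with the lines $s\ge g(z)$ of level $j-1$, which are a suffix of their block.
It then passes through $\hall_j$, and ends with the lines $t\le f(z)$ of level $j+1$, a prefix of their block.
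For $j=0$ there is no hall, and $z$ begins with the lines $s\le g(z)$ of level $2n-1$.
These are again a suffix, as that level is in decreasing order.
For $j=n-1$ there is no hall either, and $z$ ends with the lines $t\ge f(z)$ of level $n$, again a prefix.
A half turn of the plane exchanges the roles of levels $j$ and $n+j$, which settles the remaining lines.

Thus, all lines are contiguous and have the stated ends.
Every line meets a hall or crosses a line that does.
For $z$ in level $j$, the lines $z$ and $f(z)$ join $\hall_j$ to $\hall_{j+1}$, so the board is connected.
\end{proof}

Consider a single particle in \FT\ on this board.
Its \emph{active line} in a move is the line through it that is parallel to the move.
Suppose that this line is $z$.
If the next move is parallel, then $z$ stays active.
If it is perpendicular, the new active line is $f(z)$ or $g(z)$, depending on whether the particle moved forward or backward along $z$.
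Since the forward direction depends only on the level, we obtain the following.

\begin{observation}\label{obs:walk}
Ignoring repetitions, every sequence of tilts induces a walk that transports the active line, and every walk is induced in this way.
Non-interacting particles whose first active lines lie in the same level follow the same walk.
\end{observation}

Next, we wind a long ladder around a ring.
A ladder is \emph{$n$-aligned} if $2n$ divides $M+1$ and link $i$ is negative exactly when $n$ divides $i$.

\begin{lemma}\label{lem:wind}
For every $n$-aligned ladder $L$, there is an $n$-ring $\widehat L$ with levels
\[
\widehat Z_j=\{\alpha\}\oplus Z_j\oplus Z_{j+2n}\oplus Z_{j+4n}\oplus\dots\oplus\{\omega\}
\]
in which states are transported as in $L$ until the walk steps off the ladder.
Going backward from $Z_0$ maps all states to the row $\alpha\in\widehat Z_{2n-1}$, and going forward from $Z_M$ maps all states to the column $\omega\in\widehat Z_0$.
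Every link maps $\alpha$ to $\alpha$ and $\omega$ to $\omega$ in both directions.
\end{lemma}
\begin{proof}
For $j\ne0$, link $j$ is the sum of the identity on $\alpha$, the links $j,j+2n,\dots$ of $L$, and the identity on $\omega$.
Link $0$ is the sum of the negative split of $\alpha$ into $\{\alpha\}\oplus Z_0$, the links $2n,4n,\dots,M+1-2n$ of $L$, and the negative merge of $Z_M\oplus\{\omega\}$ into $\omega$.
\end{proof}

Any ladder can be made $n$-aligned by \emph{padding}, i.e., by inserting fewer than $2n$ identity links before each link and at the end.
Padding only duplicates levels, so it does not change how states are transported.
For $n=3$, we can also prescribe the parity of the number of each original link: modulo $6$, the numbers $0$ and $3$ are negative, while $1$ and $2$ are positive.

\section{Ladders That Simulate Constraint Logic}\label{sec:logic}

We reduce from \emph{Nondeterministic Constraint Logic}.
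An instance is a graph of maximum degree three with edge weights in $\{1,2\}$, a distinguished edge, and an orientation that is \emph{legal}, meaning that every vertex has incoming weight at least $2$.
Hearn and Demaine~\cite{ncl} proved that it is \PSPACE-complete to decide whether the distinguished edge can be reversed by a sequence of single edge reversals through legal orientations.
We use the familiar reformulation in terms of half-edges.

A \emph{rule system} has Boolean variables $x_1,\dots,x_m$ with initial values, and a list of rules.
Each rule is given by an index $i$ and a set $J$ of other indices.
A \emph{raising} rule sets $x_i:=1$ and is legal if $x_j=0$ for all $j\in J$.
A \emph{lowering} rule sets $x_i:=0$ and is legal if $x_j=1$ for all $j\in J$.
The system is \emph{solvable} if legal applications of rules can achieve $x_m=1$.

\begin{lemma}\label{lem:rules}
It is \PSPACE-hard to decide whether a rule system is solvable.
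\end{lemma}
\begin{proof}
For each edge $e=uv$, introduce variables $x_{e,u}$ and $x_{e,v}$.
Initially, $x_{e,v}=1$ if and only if $e$ points to $v$.
We may raise $x_{e,v}$ if $x_{e,u}=0$.
For each set $F$ of other edges at $v$ with total weight at least $2$, we may lower $x_{e,v}$ if $x_{e',v}=1$ for all $e'\in F$.
Let $x_m$ be the variable of the distinguished edge that is initially $0$.

A legal reversal is simulated by one lowering and one raising.
Conversely, the rules ensure that $x_{e,u}$ and $x_{e,v}$ are never both $1$, and that the edges $e$ with $x_{e,v}=1$ always have total weight at least $2$.
Orienting each edge toward the endpoint whose variable was $1$ most recently therefore gives a sequence of legal orientations, with at most one reversal at a time.
\end{proof}

Each variable is represented by a state in the chain $Q=\{\bot<0<1<\top\}$.
We call $\bot$ and $\top$ \emph{dead}.
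Our gadget allows a walk to either apply a rule or skip it.

For $(s,s')\in\{(0,1),(1,\top)\}$, the \emph{switch} $s\to s'$ is a ladder with four levels $U_0,\dots,U_3$, where $U_0=U_3=Q$.
Apart from the two states of $Q\setminus\{s,s'\}$, which are kept throughout, it looks as follows.
\[
\begin{array}{lll}
U_0: & s<s' & \\
U_1: & b<p<q<s' & \text{positive split of $s$ into $\{b,p\}$ and of $s'$ into $\{q,s'\}$,}\\
U_2: & b<c<s' & \text{negative merge of $\{p,q\}$ into $c$,}\\
U_3: & s<s' & \text{positive merge of $\{b,c\}$ into $s$.}
\end{array}
\]
The switches $1\to0$ and $0\to\bot$ are the mirror images, in which all orders and signs are reversed.

\begin{lemma}\label{lem:switch}
Consider a walk in the switch $s\to s'$ that starts in $U_0$ or $U_3$ and ends at its next visit to one of these two levels.
If it starts in $U_0$, visits $U_2$, and ends in $U_0$, then it maps $s$ to $s'$ and fixes the other states of $Q$.
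Otherwise, it fixes all states of $Q$.
\end{lemma}
\begin{proof}
The states of $Q\setminus\{s\}$ are fixed by every link in both directions.
Starting from $U_3$, the state $s$ becomes $b$.
It remains $b$ in $U_1$ and $U_2$, and turns back into $s$ at either exit.
Starting from $U_0$, the state $s$ becomes $p$, and an immediate return restores $s$.
Otherwise, the state is $c$ at every visit to $U_2$ and $q$ at every later visit to $U_1$.
Leaving forward then yields $s$, and leaving backward yields $s'$.
\end{proof}

We now build one ladder $K_i$ for each variable $x_i$.
It starts with a positive identity link on $Q$, followed by three links for each rule.
For a raising rule, the raised variable gets the switch $0\to1$, and the variables in $J$ get $1\to\top$.
For a lowering rule, the lowered variable gets $1\to0$, and those in $J$ get $0\to\bot$.
All other variables get identity links with matching signs.

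Each ladder ends with a positive \emph{exit link}, which is the identity for $i<m$.
For $i=m$, it leads from $Q$ to $\{\bot<1<1'<\top\}$.
It is the sum of the merge of $\{\bot,0\}$ into $\bot$, the identity on $1$, and the split of $\top$ into $\{1',\top\}$.
The state $1'$ cannot be reached within $K_m$; it will be used in \cref{sec:s1}.

\begin{lemma}\label{lem:sim}
Let $K_1,\dots,K_m$ follow a common walk, starting in level $0$ or $1$ from the initial values of the variables.
\begin{enumerate}[(a)]
\item A dead state never changes.
\item A state can only die by going backward across the first link of a switch, or forward across the exit link.
\item Some walk reaches the last level without a dead state if and only if the system is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are read off from the links.
For (c), cut the walk at its visits to the levels outside the interiors of the switches.
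By \cref{lem:switch}, a piece within the switches of a rule either changes nothing or applies this rule in all ladders at once.
In the second case, a state dies if and only if the rule is not legal.
Crossing the exit link kills the state of $x_m$ if it is $0$, and otherwise leaves all values as they are.
By (a), a walk as in (c) therefore applies only legal rules and ends with $x_m=1$.
Conversely, walking straight changes nothing, so we can apply any rule by walking to its level $U_0$ and visiting $U_1,U_2,U_1,U_0$.
\end{proof}

\section{Hardness in the Full Tilt Model}\label{sec:ft}

For \Occ, a single pixel has to certify that all $m$ states have survived.
We place guard particles on the dead states, so that a dying particle joins a guard in a row.
On a scaled board this can never be undone, and the target can only be reached by stacking all particles in one column.

\begin{theorem}\label{thm:ft}
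\Occ, \Vac, \Rel, and \Rec\ are \PSPACE-complete in \FT\ on convex boards.
\end{theorem}
\begin{proof}
Given a rule system, let $K=K_1\oplus\dots\oplus K_m$.
Pad $K$ to be $3$-aligned, keeping its first link, such that the first link of every switch starts at an odd level and the exit link ends at an odd level.
Let $P$ be the board of the ring $\widehat K$.
We use $\kappa=3m$ particles on the $(2\kappa-1)$-scaled copy of $P$, which has polynomial size.

For each variable there are three particles, for the states $\bot$, $\top$, and its initial value.
The particle for a state $z$ starts in a corner of the super-pixel at which the copies of $z$ in levels $0$ and $1$ cross.
A line of the scaled board holds at most $\kappa$ particles, so a tilt along it sends all of them into its last super-pixel.
Hence, the super-pixel of each particle moves like a single particle on $P$, and \cref{obs:walk} applies.
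We say that two particles \emph{meet} in a move if they have the same active line of $P$.

Let the target $t$ be the middle pixel of the leftmost column in the top super-pixel of the column $\omega\in\widehat Z_0$.

\begin{claim}
If the system is solvable, then $t$ can be occupied, in a labeled configuration that is computable in polynomial time.
\end{claim}

Follow a walk from \cref{lem:sim}(c) to the last level $Z_M$, which consists of rows.
No particles meet on the way.
The forward tilt along these rows goes to the left and brings all particles into the leftmost column of $\omega$.
An upward tilt then stacks them on its top $\kappa$ pixels, the lowest of which is $t$.
Their order in the stack is given by the order of their states in $Z_M$, which does not depend on the values of the variables.

\begin{claim}
If the system is not solvable, then $t$ cannot be occupied.
\end{claim}

No particle starts in the middle row of a super-pixel.
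A particle can only enter such a row by a vertical tilt that is applied while all $\kappa$ particles share a column.
Such a tilt is a meeting, so consider the first meeting of the sequence.

As long as the walk is on the ladder, a first meeting happens exactly when the state of a variable dies.
By \cref{lem:sim}(b) and our choice of parities, this is a meeting in a row.
If the walk steps off backward from $Z_0$ before any state has died, the first meeting is in the row $\alpha$.
By \cref{lem:sim}(c), it cannot step off at the other end before a state has died.
Thus, the first meeting is a horizontal tilt, and it directly follows a vertical tilt in which every particle was alone in its column of $P$.
This vertical tilt left both particles in the same extreme row of their super-pixels.
After the horizontal tilt, the following holds:
\[
\text{some super-pixel contains two particles in the same row.}\tag{$*$}
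\]
A horizontal tilt preserves $(*)$, because the two particles stay in their row and end in the same super-pixel.
A vertical tilt also preserves $(*)$: it fills the end pixels of their two columns, which lie in one row of one super-pixel.
Hence, the particles never all share a column after the first meeting, which proves the claim.

By \cref{lem:rules}, the two claims show that \Occ, \Rel, and \Rec\ are \PSPACE-hard.
Hardness of \Vac\ follows from \cref{obs:dual}(a) by exchanging particles and bubbles.
\end{proof}

\section{Hardness in the Single Step Model via Duality}\label{sec:s1}

We now fill the board and let bubbles represent the variables.
Duality with \FT\ is only exact while no two bubbles share a line, so we give every variable its own ring and do without collisions.
Instead, the bubbles pass a tagged particle along a \emph{relay}, in which each surviving bubble can carry it through one hall.

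\begin{theorem}\label{thm:s1}
\Rel\ and \Rec\ are \PSPACE-complete in \SSt\ on convex boards.
\end{theorem}

\subsection{The Construction}

Consider a rule system with $m\ge2$ variables, and let $n=m+2$.
We extend each ladder $K_i$ to a ladder $L_i$.
First comes the \emph{commit link}, a negative merge of the two states that are not dead into a single state $a$.
It leads to the first of the relay levels $R_0,\dots,R_{m+1}$.
These are copies of $\{\bot<a<\top\}$, except that in the level $R_i$ of $L_i$, the state $a$ is replaced by $a^-<a^+$.
The link into this level is a positive split, the link out of it is a positive merge, and the other relay links are positive identities.
Thus, a walk through $R_i$ uses $a^+$ when it arrives forward and $a^-$ when it arrives backward.
We write $\lambda_i$ for this state $a^-$ of $L_i$.

Pad all $L_i$ in the same way to be $n$-aligned, keeping the first link, such that the index of $R_j$ is congruent to $j$ modulo $2n$ for $0\le j\le m+1$.
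Let $\Delta$ be the ring with a single state in each level.
Our board is the board of the ring
\[
\Delta\oplus\widehat L_m\oplus\widehat L_{m-1}\oplus\dots\oplus\widehat L_1\oplus\Delta,
\]
and it has polynomial size.
We call the lines of the two copies of $\Delta$ \emph{idle}.

Bubble $i$ starts where the copies of the initial value of $x_i$ in levels $0$ and $1$ of $L_i$ cross.
All other pixels hold particles.
The lines of $\widehat L_i$ end at crossings with lines of $\widehat L_i$, so both lines through bubble $i$ always belong to $\widehat L_i$.
Consequently, no two bubbles ever share a line, and idle lines are never active.
By \cref{obs:dual}(b), the bubbles behave as in \cref{obs:walk}.
From now on, the direction of a move refers to the jump of the bubbles.

Dead states remain dead in $L_i$, and a bubble never returns from the lines $\alpha$ and $\omega$.
Together with \cref{lem:sim}(c), this gives the following.

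\begin{observation}\label{obs:commit}
If the system is solvable, some walk first reaches $R_0$ with all bubbles in state $a$.
Otherwise, at least one bubble is dead when a walk first reaches $R_0$, and that bubble is never in one of the states $a$, $a^-$, $a^+$.
\end{observation}

The tagged particle $\tau$ starts in the hall $\hall_1$, at a crossing of $\lambda_1$ with an idle line.
Its target lies in $\hall_m$, at a crossing of $\lambda_m$ with an idle line.

\subsection{Analysis of the Relay}

\begin{lemma}\label{lem:relay-yes}
If the system is solvable, then $\tau$ can reach its target.
\end{lemma}
\begin{proof}
Bring all bubbles to $R_0$ in state $a$ and move forward along $R_0$.
So far, $\lambda_1$ has not been active, so $\tau$ has not moved.

A \emph{round at $j$} consists of four moves: forward along $R_j$, backward along $R_{j+1}$, backward along $R_j$, and forward along $R_{j-1}$.
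Suppose that $\tau$ lies on $\lambda_j$, but not at one of its ends.
In the first move, $\lambda_j$ is not active.
In the second and fourth move, each bubble only passes crossings of two lines of its own ring, and the only such pixels on $\lambda_j$ are its ends.
In the third move, bubble $j$ jumps from the forward end of $\lambda_j$ to the backward end.
Hence, the round moves $\tau$ exactly one pixel forward along $\lambda_j$.
Rounds at $j$ can be repeated.
One more forward move along $R_j$, which does not affect $\tau$, allows us to continue with rounds at $j+1$.

Since $\widehat L_{j+1}$ lies below $\widehat L_j$ in the sum, we have $\lambda_{j+1}\le f(\lambda_j)$.
The two lines therefore cross, at a pixel that is an end of neither.
In forward direction, $\lambda_j$ first crosses $\lambda_{j-1}$, then passes through $\hall_j$, and then crosses $\lambda_{j+1}$.
So we can carry $\tau$ along $\lambda_1,\lambda_2,\dots,\lambda_m$ to its target.
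\end{proof}

\begin{lemma}\label{lem:relay-no}
If the system is not solvable, then $\tau$ cannot reach its target.
\end{lemma}
\begin{proof}
Assume that it does.
As idle lines are never active, $\tau$ first moves when $\lambda_1$ is active, and it arrives when $\lambda_m$ is active.
Consider the period from the first visit of the walk to $R_0$ until this arrival.
All motion of $\tau$ up to its arrival takes place in this period.

At the end of the period, bubble $m$ is in state $a^-$.
Thus, the walk has not stepped off the ladder, and bubble $m$ has not died.
Going backward across the commit link puts this bubble in state $1'$, and going backward across the exit link would then kill it.
So the walk stays beyond the exit link throughout the period.
It follows that during the period, each bubble $i$ uses a single line in each level of $L_i$, except possibly in $R_i$.

By \cref{obs:commit}, some bubble $j$ is dead throughout the period, and it uses a single line in $R_j$ as well.
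We have $1<j<m$, because $\lambda_1$ and $\lambda_m$ become active.
The only relay level among $R_1,\dots,R_m$ that passes through $\hall_j$ is $R_j$.
Hence, each bubble uses a single line in every ladder level that passes through $\hall_j$.

Between moves, the bubbles sit at crossings of two consecutive levels, i.e., at a link of the ladder, and never in a hall.
They jump across $\hall_j$ along level $h$ exactly when they change from link $h$ to link $h+1$ or back.
Since a ladder is a path, these changes alternate.
We conclude that, during the period, \emph{consecutive jumps across $\hall_j$ along any one line have opposite directions}.

The hall $\hall_j$ separates $\hall_1$ from $\hall_m$ on the board; see \cref{fig:board}.
Suppose that $\tau$ enters $\hall_j$ along a line $z$.
This is caused by a jump across $\hall_j$, and it places $\tau$ on the first or last perpendicular line of the hall, which is idle.
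The next motion of $\tau$ is therefore caused by the next jump across $\hall_j$ along $z$.
This jump has the opposite direction and returns $\tau$ to the pixel it came from.
Thus, $\tau$ never gets past $\hall_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:s1}]
Hardness of \Rel\ follows from \cref{lem:rules,lem:relay-yes,lem:relay-no}.
For \Rec, we drop the tag.
The target shape has, for every $i$, a bubble at the forward end of the line $a$ in level $R_{m+1}$ of $L_i$.
If the system is solvable, we reach $R_0$ with all bubbles in state $a$ and continue forward to this shape.
Conversely, if the shape is reached, then a further move along $R_{m+1}$ has all bubbles in state $a$.
By \cref{obs:commit}, the system is solvable.
\end{proof}

\section{Rectangular Boards}\label{sec:rect}

Only the last class of the hierarchy remains.
In this section, the board is a $W\times H$ rectangle, the model is \SSt, and shapes are viewed as $0/1$-matrices.

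\begin{theorem}\label{thm:rect}
\Occ, \Vac, \Rel, and \Rec\ are in \NP\ in \SSt\ on rectangular boards, for arbitrary labels.
\end{theorem}

Together with the hardness result of~\cite{trash}, this shows that \Rec\ is \NP-complete in this setting.

Steps permute the rows or columns of a compact configuration~\cite{sweeping}.
We show that, from any start, all but polynomially many steps do so.
Let $\Phi(C)$ be the sum of the squares of all row sums and column sums of $C$, so that $0\le\Phi(C)\le N(W+H)$.

\begin{lemma}\label{lem:potential}
No step decreases $\Phi$.
A horizontal step that preserves $\Phi$ permutes the columns of the shape, and a vertical one permutes its rows.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider $\ell_1$.
Append a zero to every row $R$, and let $\beta(R)$ be the position of its first zero.
The step deletes this entry and keeps the row sums.
The sum of the squared column sums equals $\sum_{R,R'}|R\cap R'|$, taken over ordered pairs of rows.
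If $\beta(R)\le\beta(R')$, then the step increases $|R\cap R'|$ by exactly the entry of $R$ at position $\beta(R')$.
Hence, $\Phi$ does not decrease.

Suppose that $\Phi$ is preserved, and let $\beta_1<\dots<\beta_k$ be the values of $\beta$.
Then column $\beta_i$ has its ones in exactly the rows with $\beta(R)>\beta_i$.
Columns before $\beta_1$ are unchanged.
For $\beta_i\le x<\beta_{i+1}-1$, the new column $x$ is the old column $x+1$, and the new column $\beta_{i+1}-1$ is the old column $\beta_i$.
If $\beta_k\le W$, the same holds for $i=k$ with $\beta_{k+1}:=W+1$.
This is a permutation of the columns.
\end{proof}

A \emph{horizontal word} is a sequence of steps $\ell=\ell_1$ and $r=r_1$, applied from left to right.
Two words are \emph{equivalent} if they have the same effect on all configurations.
The following lemma is a form of the wiping-out property known from hysteresis~\cite{hysteresis}.

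\begin{lemma}\label{lem:onedim}
\begin{enumerate}[(a)]
\item Every horizontal word is equivalent to one of length at most $2W^2$.
\item The prefixes of a horizontal word fall into at most $W+1$ consecutive groups with the following property: if $w$ and a longer prefix $w'$ are in the same group, then $w'$ has a horizontal extension that is equivalent to $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a row with $h\le W$ bubbles, describe a particle by the number $u\in[0,h]$ of bubbles to its left.
The steps act as the order-preserving maps $u\mapsto\max(u-1,0)$ and $u\mapsto\min(u+1,h)$.

For (a), note that $r^a\ell^br^c$ is equivalent to $r^{a-b+c}$ if $b\le a,c$.
Indeed, both map $u$ to $\min(u+a-b+c,h)$.
The same holds with $\ell$ and $r$ exchanged.
In a shortest equivalent word, no run is therefore at most as long as both of its neighbors, and no run is longer than $W$.
The run lengths strictly increase and then strictly decrease, with at most one tie, so there are at most $2W$ runs.

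For (b), let the \emph{height} of a word be its number of $r$'s minus its number of $\ell$'s.
Let $[a,b]$ be the interval of heights attained by the prefixes of $w$, and group the words $w$ by $\min(b-a,W)$.
If $b-a\ge h$, then $w$ is constant on $[0,h]$: some factor of $w$ changes the height by at least $h$, which forces the trajectories of $0$ and $h$ to meet.
So in the last group, $w'w$ is equivalent to $w$.

In any other group, $w$ and $w'$ have the same interval $[a,b]$.
Let $p$ be $w'$ followed by a straight return to height $0$.
We claim that $pw$ is equivalent to $w$, and may assume $h>b-a$.
Starting from a value in $[-a,h-b]$, no step of $p$ or $w$ is truncated.
Hence, $p$ fixes these values and, preserving order, maps each of $[0,-a]$ and $[h-b,h]$ into itself.
The word $w$ is constant on both of these intervals, because it takes $-a$ to $0$ at height $a$, and $h-b$ to $h$ at height $b$.
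This proves the claim.
\end{proof}

Consider the directed graph whose vertices are the shapes and whose arcs are the steps.

\begin{lemma}\label{lem:graph}
There is a polynomial in $N$ that bounds both the distance from any shape to any shape reachable from it, and the number of strongly connected components that any path visits.
\end{lemma}
\begin{proof}
By \cref{lem:potential}, a path consists of at most $N(W+H)+1$ \emph{phases} of constant $\Phi$, separated by single steps.
Consider a phase that starts in $C$, and a prefix of it with horizontal subword $w$ and vertical subword $v$.
We claim that there are a row permutation $\sigma$ and a column permutation $\pi$ such that $v(C)=\sigma C$, $w(C)=C\pi$, and the current shape is $\sigma C\pi$.

This follows by induction.
A horizontal step commutes with $\sigma$, and $\Phi$ is invariant under $\sigma$.
So if the step preserves $\Phi$ at $\sigma C\pi$, it also does so at $C\pi$, where it permutes the columns by \cref{lem:potential}.
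Vertical steps are symmetric.

As vertical words commute with $\pi$, the current shape equals $v(w(C))$.
By \cref{lem:onedim}(a), every phase can thus be replaced by at most $2W^2+2H^2$ steps, which bounds the distance.
Now consider two prefixes of a phase whose horizontal subwords are in the same group of \cref{lem:onedim}(b), and likewise their vertical subwords.
From the later shape $\sigma'C\pi'$, horizontal steps lead to $\sigma'C\pi$, and vertical steps then lead to the earlier shape $\sigma C\pi$.
Hence, a phase visits at most $W+H+1$ components.
\end{proof}

\begin{proof}[Proof of \cref{thm:rect}]
It suffices to certify that a guessed labeled configuration is reachable.
We identify a path of shapes with the bijection that it induces on the particles, and compose from left to right.
By \cref{lem:graph}, we can treat one component at a time.

Let $D$ be the shape at which a component is entered.
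For each shape $E$ in the component, fix paths $p_E$ from $D$ to $E$ and $q_E$ from $E$ to $D$, both of polynomial length and empty for $E=D$.
Let $G$ be the permutation group generated by the closed paths $p_Eq_E$ and $p_E\,e\,q_{E'}$, where $e$ ranges over the arcs $E\to E'$ within the component.
As in Schreier's lemma, the identity
\[
p_E\,e=(p_E\,e\,q_{E'})\,(p_{E'}q_{E'})^{-1}\,p_{E'}
\]
shows by induction that every path from $D$ to $E$ induces $\gamma\,p_E$ for some $\gamma\in G$.
At most $\log_2 N!$ of the generators suffice to generate $G$, because each non-redundant one at least doubles the order of the group.

For each component, the certificate lists these generators, the permutation $\gamma$, the path $p_E$, and the step into the next component.
Membership of $\gamma$ in a permutation group given by generators can be tested in polynomial time~\cite{fhl}.
The certificate is sound because the group is finite, so each of its elements is a product of generators and is induced by a closed path.
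\end{proof}

\section{Conclusions and Future Work}

Unit particles under global control need very little geometry to be as hard to steer as on arbitrary boards.
The staircases on the boundary of a convex polyomino already suffice, while rectangles do not, unless $\NP=\PSPACE$.
Following bubbles instead of particles allowed one mechanism to serve both models.

Two cases are left open.
The first is \Vac\ in \SSt\ on convex boards.
Our proof for \FT\ relies on the fact that two particles in one row can never be separated, whereas a single step does separate two bubbles.
The second is \Rel\ in \SSt\ on rectangles with all four directions.
It is in \NP\ by \cref{thm:rect}, but the \NP-hardness proof that we know of restricts the directions~\cite{twodir}.

It would also be interesting to refine the class of convex boards.
Our staircases have many corners and are not convex in the Euclidean sense.
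Does hardness persist for boards with a constant number of corners, or for the sets of grid points in convex polygons?

\end{document}
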